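\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof of the classification of\\ linear Legendrian curves in $T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ghiggini's classification of linear Legendrian curves
in the tight contact structures on $T^3$. It needs no bypass attachments and no
classification of contact structures on thickened tori. Curves with equal
classical invariants are told apart by observing that a covering of $T^3$ is a
limit of Lutz tubes.
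\end{abstract}

\section{Introduction}

A basic problem about Legendrian knots is to decide when they are determined by
the knot type, the Thurston--Bennequin invariant and the rotation number. This
is so for unknots \cite{EF}, and for torus knots and the figure-eight knot
\cite{EH}. Ghiggini \cite{Gh} solved the problem for linear curves in a tight
$T^3$. Here the answer depends on the maximum $\overline{\tb}$ of the
Thurston--Bennequin invariant in the knot type. If $\overline{\tb}<0$, the
classical invariants are complete. If $\overline{\tb}=0$, there are several
maximal curves, and some of them may stay distinct under arbitrarily many
stabilisations of one sign.

In this article we give a simpler proof of the whole classification. The
argument in \cite{Gh} relies on the analysis of bypass attachments, and on
Honda's classifications of tight contact structures on thickened tori and on
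circle bundles \cite{H1,H2}. To distinguish the stabilised curves, it builds two
contact Seifert manifolds by surgery, and proves that one is tight and the other
overtwisted. We use none of this. We keep only the basic facts on convex
surfaces, Kanda's bound on $\tb$, Lutz's theorem on invariant contact
structures, and the uniqueness of the tight solid torus with longitudinal
dividing curves.

The proof has two independent halves. The first shows that every linear
Legendrian curve is a stabilisation of a model curve. Its outline comes from
\cite{Gh}: one moves a torus while a transverse torus is held fixed, and one
slides Legendrian fibres along dividing curves. The simplification is that
successive tori need only be disjoint, and that we compare knots rather than
tori. A single lemma, proved by Kanda's method of cutting $T^3$ along two tori
\cite{K}, then serves for all knot types. Breaking an isotopy into disjoint
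steps is an idea of Colin \cite{C}. Giroux and Massot \cite{GM} have made a wider
study of isotopies of convex surfaces, which we do not need.

The second half distinguishes the models and their stabilisations. As in
\cite{Gh}, the obstruction is that one knot complement is tight and another is
overtwisted. We obtain it from an explicit family of contact forms. The covering
$S^1\times\R^2$ of $T^3$ is a limit of Lutz tubes, and transversality is an open
condition. Hence a transverse isotopy in the covering is also a transverse
isotopy in a Lutz tube, whose core is recognised by its tight complement.
Cores of Lutz tubes are familiar examples of knots with tight complement
\cite{E2}; we have not seen the limit argument elsewhere.

\section{Statement of results}

On $T^3=(\R/\Z)^3$, with coordinates $(x,y,z)$, put
\[
\theta=2\pi nz,\qquad \alpha=\sin\theta\,dx+\cos\theta\,dy,\qquad
\xi_n=\ker\alpha\qquad(n\geq1).
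\]
The $\xi_n$ are tight and pairwise non-isomorphic, and they exhaust the tight
contact structures on $T^3$ up to isomorphism \cite{Gi2,K}. We coorient $\xi_n$
by $\alpha$ and orient it by $d\alpha$.

\begin{dfn}
An oriented knot in $T^3$ is \emph{linear of direction} $c=(c_1,c_2,c_3)$, where
$c\in\Z^3$ is primitive, if it is isotopic to a closed straight line directed
by $c$. We write ${\cal L}_n(c)$ for the set of such knots which are Legendrian
for $\xi_n$.
\end{dfn}

The invariants $\tb$ and $\rot$ are recalled in Section \ref{classical}. A
\emph{multiple stabilisation} is a possibly empty sequence of stabilisations.
The two theorems below are those of \cite{Gh}.

\begin{theorem}\label{main1}
If $c_3\neq0$, two curves in ${\cal L}_n(c)$ are Legendrian isotopic if and only
if they have the same $\tb$ and the same $\rot$.
\end{theorem}

If $c_3=0$, take a linear torus which contains the $z$-direction and meets each
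straight line of direction $c$ once. It is transverse to the constant contact
vector field $c$. Its dividing set $\{\alpha(c)=0\}$ consists of $2n$ circles
$\Gamma_k$, $k\in\Z/2n$, and by Theorem \ref{kanda} no isotopic convex torus has
fewer. Each complementary region has the sign of $\alpha(c)$. The lines of
direction $c$ through the points of $\Gamma_k$ are Legendrian isotopic to each
other; let $\Lambda_k$ be one of them.

\begin{theorem}\label{main2}
Let $c_3=0$. Every curve in ${\cal L}_n(c)$ has $\tb\leq0$ and is Legendrian
isotopic to a multiple stabilisation of some $\Lambda_k$. The $2n$ curves
$\Lambda_k$ represent each Legendrian isotopy class with $\tb=0$ exactly once.
Multiple stabilisations of $\Lambda_k$ and $\Lambda_l$ are Legendrian isotopic
if and only if they have the same $\tb$ and the same $\rot$, and at least one of
the following holds:
\begin{enumerate}
\item $k=l$;
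\item $|\rot|<|\tb|$;
\item $|\rot|=|\tb|>0$, and $\Gamma_k$ and $\Gamma_l$ bound a region whose sign
is opposite to that of $\rot$.
\end{enumerate}
\end{theorem}

For $B\in SL(2,\Z)$, lift the action of $(B^{T})^{-1}$ on the circle of rays
$\R_+(\sin\theta,\cos\theta)$ to a diffeomorphism $h$ of the $z$-circle. The map
$(x,y,z)\mapsto(B(x,y),h(z))$ multiplies $\alpha$ by a positive function and
respects both statements. We may therefore assume from now on that
\[
c=(0,p,q)\ \text{ with } q\neq0,\qquad\text{or}\qquad c=(1,0,0).
\]

\section{Classical invariants and convex tori}\label{classical}

For $L\in{\cal L}_n(c)$, the invariant $\tb(L)$ is the twisting of $\xi_n$ along
$L$ relative to an incompressible torus containing $L$. The choice of torus is
immaterial. Indeed, fix a lift of $L$ to $\R^3/\Z c$. Its push-off slides along
the lifted torus to a distant translate, and all distant translates are
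homologous in the complement of the lift.

The rotation number $\rot(L)$ is the winding of $\dot L$ in $\xi_n$ relative to
the section $\partial_z$. Thus $\tb(\Lambda_k)=\rot(\Lambda_k)=0$. Another
section would change $\rot$ by a constant on each knot type.

\begin{theorem}[Kanda {\cite[Theorem 7.6]{K}}]\label{kanda}
Every $L\in{\cal L}_n(c)$ has $\tb(L)\leq-n|c_3|$.
\end{theorem}

The stabilisations $S_\pm$ are well defined on Legendrian isotopy classes and
commute. They lower $\tb$ by $1$ and change $\rot$ by $\pm1$. In a front, $S_-$
inserts a zig-zag whose cusps are traversed upwards, and $S_+$ one whose cusps
are traversed downwards. The positive transverse push-off is unchanged by $S_-$,
and the negative one by $S_+$. See \cite{E1}.

We use the following standard facts. They refer to the local model
\begin{equation}\label{model}
\ker\bigl(\sin(2\pi\ell s)\,da+\cos(2\pi\ell s)\,dt\bigr),
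\qquad s\in\R/\Z,\quad \ell\geq1 .
\end{equation}

\begin{itemize}
\item[(F1)] A closed oriented surface $F$ can be made convex by a $C^0$-small
isotopy which fixes any given disjoint Legendrian curves of non-positive
twisting on it. Suppose these curves are $s$-circles in charts \eqref{model}
where $F$ is a level set of $a$, cooriented by $\partial_a$. Then the isotopy can
be the identity near the curves, and the transverse contact vector field can be
$\partial_a$ there \cite[Proposition 3.1]{H1}.

\item[(F2)] A convex surface $F$ has arbitrarily thin neighbourhoods $F\times\R$
on which $\alpha$ is a positive multiple of $\beta+u\,dt$, with $\beta$ and $u$
defined on $F$. Its dividing set is $\Gamma=\{u=0\}$. A Legendrian curve
$L\subset F$ has twisting $-\frac12|L\cap\Gamma|$. Any singular foliation divided
by $\Gamma$ is realised, up to an isotopy preserving $\Gamma$, as the
characteristic foliation of a graph over $F$, and it determines the germ of the
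contact structure. On a torus in a tight manifold, $\Gamma$ is a non-empty union
of parallel essential curves \cite{Gi1}, \cite[Section 3]{H1}.

\item[(F3)] Suppose two tight contact structures on a solid torus agree near the
boundary, which is convex, and some meridian crosses the dividing set exactly
twice. Then they are isotopic relative to the boundary
\cite[Theorem 2.3, slope $-1$]{H1}. This is Eliashberg's theorem for the ball
\cite{El}, applied after cutting along a meridian disc.

\item[(F4)] A positive $S^1$-invariant contact structure on $S^1\times T^2$ whose
Legendrian fibres lie over $2m$ parallel essential curves is isomorphic to
$\xi_m$ \cite{L}; see also \cite[Section 4]{Gi3}.
\end{itemize}

Let $F\subset T^3$ be an incompressible convex torus, with a neighbourhood as in
(F2). A \emph{lift} of an oriented essential simple closed curve $\gamma\subset F$
is a Legendrian knot in $F\times\R$ which projects diffeomorphically onto
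$\gamma$. Two curves are \emph{equivalent} if they are isotopic through curves
transverse to $\Gamma$. The next lemma is a well-known form of Legendrian
realisation (compare \cite{EH,H1}); we include a proof.

\begin{lemma}\label{lifts}
Let $\gamma$ be transverse to $\Gamma$.
\begin{enumerate}
\item Some curve equivalent to $\gamma$ has a lift. All such lifts belong to one
Legendrian isotopy class $\widehat\gamma$, and
$\tb(\widehat\gamma)=-\frac12|\gamma\cap\Gamma|$.
\item If $\gamma'$ is obtained by pushing $\gamma$ across an innermost bigon
between $\gamma$ and $\Gamma$, then $\widehat\gamma=S_\pm(\widehat{\gamma'})$.
The sign is opposite to that of $\alpha$ on the side of the bigon lying in
$\Gamma$, oriented parallel to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\Gamma$ choose coordinates $(w,v)$ on $F$ in which $\alpha$ is a positive
multiple of $dw+v\,dt$.

(1) A lift exists exactly when $\beta/u$ restricts to a smooth exact form on
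$\gamma$, and it is unique up to translation in $t$. Near a crossing with
$\Gamma$, write $\gamma$ as $w=w(v)$. Smoothness means $w'(0)=0$, which a small
perturbation achieves. Adding to $w(v)$ a small bump $\eta(v)$, supported near
but away from $0$, changes the period by $\int\eta\,v^{-2}dv$, and this can have
any value. If instead $\gamma$ misses $\Gamma$, it lies in an annulus whose two
ends have infinite area for $d(\beta/u)$, and an area-preserving translation of
the annulus kills the period. These corrections can be made continuously in
families, leaving alone the curves which already lift. This gives existence and
uniqueness. A lift lies on a graph over $F$, so (F2) gives its $\tb$.

(2) Up to equivalence, $\gamma'$ runs along a short arc $\{v=\mathrm{const}\}$
close to $\Gamma$, and $\gamma$ differs from it by one dip across $\Gamma$. In the
$(t,w)$-plane the front of this arc is a segment of slope $-v$. Insert a small
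zig-zag along which $w$ is monotone, so that the slope changes sign exactly at
the two cusps. The result is a lift of a curve equivalent to $\gamma$. The cusps
are traversed upwards exactly when $w$ increases along $\gamma$.
\end{proof}

Call $\gamma$ \emph{efficient} if it forms no bigon with $\Gamma$. By the lemma,
every lift is a multiple stabilisation of a lift of an efficient curve. An
efficient curve parallel to $\Gamma$ is the core of a component of
$F\setminus\Gamma$. In any other isotopy class, all efficient curves are
equivalent.

\section{Legendrian curves with $\overline{\tb}<0$}

This section proves Theorem \ref{main1}. Its lemmas are needed again for Theorem
\ref{main2}, so we fix a primitive vector $d=(0,p,q)$ with $q\neq0$ as follows:
$d=c$ if $c_3\neq0$, and $d=(0,0,1)$ if $c=(1,0,0)$.

A torus is \emph{horizontal} if it is isotopic to $\{x=0\}$, and \emph{vertical}
if it is isotopic to the linear torus spanned by $(1,0,0)$ and $d$. We use the
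standard topology of these tori \cite{W}. Disjoint isotopic ones can be
straightened simultaneously. In $T^2\times I$, an incompressible annulus joining
the two ends is isotopic to a product, and two such annuli with the same boundary
are isotopic relative to it if their difference is null-homologous.

A curve parallel to the dividing set of an incompressible convex torus gives a
linear Legendrian curve with $\tb=0$. By Theorem \ref{kanda}, its direction has
third coordinate $0$. Hence \emph{dividing curves have direction $\pm(1,0,0)$ on
vertical tori and $\pm(0,1,0)$ on horizontal tori.}

\begin{dfn}
A vertical torus is \emph{ruled} if it is given as $\{t=0\}$ in a chart
\eqref{model}, with $a\in\R/\Z$, whose $a$-circles have direction $(1,0,0)$ and
whose $s$-circles have direction $d$. The $s$-circles on the torus are its
\emph{rulings}. The $a$-circles on it with $\sin(2\pi\ell s)=0$ are its
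\emph{divides}.
\end{dfn}

\begin{lemma}\label{ruled}
Every vertical torus can be made ruled by a $C^0$-small isotopy. Every
$L\in{\cal L}_n(c)$ is a multiple stabilisation of a ruling (if $c_3\neq0$) or of
a divide (if $c_3=0$) of some ruled torus.
\end{lemma}

\begin{proof}
Make the torus convex. Its dividing curves have direction $\pm(1,0,0)$, so by
(F2) some graph over it is ruled. The rulings of this graph are lifts of
efficient curves, and there is one divide over each component of the complement
of $\Gamma$. Now $L$ lies on a vertical torus, which can be made convex fixing
$L$ because $\tb(L)\leq0$. Apply Lemma \ref{lifts}.
\end{proof}

\begin{dfn}
Let $T$ be a ruled torus, or the union of two disjoint ones. A horizontal torus
$\Sigma$ \emph{crosses} $T$ if it meets each component in a single ruling, near
which it is a level set of $a$. It is \emph{adapted} to $T$ if moreover it is
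transverse to a contact vector field equal to $\partial_a$ near these rulings.
\end{dfn}

Straightening $T$ shows that crossing tori exist. By (F1), a $C^0$-small isotopy
makes a crossing torus adapted. The following lemma is the heart of the first
half of the proof. It amounts to the fact that non-rotative layers are
$S^1$-invariant \cite{H1}, which we prove directly.

\begin{lemma}\label{key}
Let $\Sigma$ be adapted to $T$.
\begin{enumerate}
\item The dividing set $\Gamma_\Sigma$ has exactly $2n$ components.
\item If $T$ has two components, every divide of one is Legendrian isotopic to a
divide of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_\Sigma$ have $2m$ components. They have direction $\pm(0,1,0)$ and
$q\neq0$, so each has non-zero intersection number with each ruling in
$\Sigma\cap T$. Therefore every annulus $A$ obtained by cutting $\Sigma$ along
$T$ contains a dividing arc joining its two ends. Let $\delta\subset A$ be a
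parallel arc disjoint from $\Gamma_\Sigma$.

Near $\Sigma\cup T$ we have a contact vector field $X$ which is transverse to
$\Sigma$ and equals $\partial_a$ near $T$. Cutting $T^3$ along $\Sigma\cup T$
gives one solid torus $V$ for each $A$. The flow of $X$ identifies a collar of
$\partial V$ with a collar of $\partial(A\times[0,1])$. The curve
$\mu=\partial(\delta\times[0,1])$ is null-homologous in $T^3$, because its two
copies of $\delta$ cancel and so do its two $a$-circles. Since $H_1(V)$ injects
into $H_1(T^3)$, the curve $\mu$ is a meridian of $V$, and the identification
extends over $V$.

We thus obtain $T^3=S^1\times\Sigma$, with $X$ generating the rotations near
$\Sigma\cup T$. Let $\xi'$ be the rotation-invariant contact structure which
agrees with $\xi_n$ along $\Sigma$. The two structures agree near
$\Sigma\cup T$. By (F4), $\xi'$ is isomorphic to $\xi_m$, so it is tight.

Round the edges of $V$. On the top and bottom faces, $\mu$ misses the dividing
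set. On each of the two lateral faces, the dividing arcs are parallel to $\mu$.
After rounding in the model \eqref{model}, they join each endpoint of
$\Gamma_\Sigma\cap A$ on the top face to the next endpoint on the bottom face
\cite[Lemma 3.11]{H1}. So $\mu$ crosses the dividing set once on each side, and
twice in all. By (F3), there is a diffeomorphism of $T^3$ which fixes
$\Sigma\cup T$ and carries $\xi_n$ to $\xi'$. In particular $m=n$.

The Legendrian fibres of $\xi'$ are those over $\Gamma_\Sigma$, and the divides of
$T$ are those over $\Gamma_\Sigma\cap T$. Every component of $\Gamma_\Sigma$
meets both components of $T$, so sliding a fibre along it proves (2).
\end{proof}

A \emph{chain} is a finite sequence of tori in which consecutive members are
disjoint.

\begin{lemma}\label{chains}
\begin{enumerate}
\item Any two ruled tori are joined by a chain of ruled tori.
\item Let $\Sigma$ and $\Sigma'$ be adapted to ruled tori $T$ and $T'$. Then they
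are joined by a chain in which each member is adapted to some ruled torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F_\tau)_{\tau\in[0,1]}$ be an isotopy of tori. A push-off of $F_\tau$ misses
$F_{\tau'}$ for all $\tau'$ near $\tau$. By compactness, finitely many $F_\tau$,
alternating with push-offs, form a chain from $F_0$ to $F_1$. A chain remains a
chain under $C^0$-small perturbations, so (1) follows from Lemma \ref{ruled}.

For (2), suppose first that $T=T'$. Slide $\Sigma'$ so that it meets $T$ in the
same ruling as $\Sigma$. Cutting along $T$ gives two annuli with the same
boundary, whose difference is null-homologous because $\Sigma$ and $\Sigma'$ are
homologous. Hence $\Sigma$ and $\Sigma'$ are isotopic through tori crossing $T$.
Form a chain as above, with push-offs which also cross $T$, and perturb its inner
members to be adapted.

In general, take a chain $T=T_0,\dots,T_N=T'$ as in (1). For each $i$ choose a
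torus adapted to $T_{i-1}\cup T_i$, and apply the first case to each of
$T_0,\dots,T_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The conditions are clearly necessary. Let $L,L'\in{\cal L}_n(c)$. By Lemma
\ref{ruled}, they are multiple stabilisations of rulings of ruled tori $T$ and
$T'$. Choose $\Sigma$ and $\Sigma'$ adapted to $T$ and $T'$ through these
rulings, and join them by a chain $\Sigma=\Sigma_0,\dots,\Sigma_N=\Sigma'$ as in
Lemma \ref{chains}. Take neighbourhoods $\Sigma_i\times\R$ so thin that
consecutive ones are disjoint. Let $K_i\subset\Sigma_i\times\R$ be a lift of an
efficient curve of direction $c$.

By Lemma \ref{lifts}, $L$ and $L'$ are multiple stabilisations of $K_0$ and
$K_N$. By Lemma \ref{key}, $\tb(K_i)=-n|c_3|$ for all $i$.

The knots $K_{i-1}$ and $K_i$ lie on disjoint horizontal tori. Joining them by an
annulus in each complementary thickened torus gives an incompressible torus
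containing both, which we make convex fixing them. Both knots are efficient on
it, since removing a bigon would contradict Theorem \ref{kanda}. Both meet the
dividing set, since their $\tb$ is negative. So they are equivalent, and hence
Legendrian isotopic.

Thus $L$ and $L'$ are multiple stabilisations of the same knot $K_0$. The numbers
of positive and negative stabilisations are determined by $\tb$ and $\rot$.
\end{proof}

\section{Legendrian curves with $\overline{\tb}=0$}

Now $c=(1,0,0)$, and we may take $\Lambda_k=\{y=0,\ \theta=k\pi\}$. The region
between $\Gamma_k$ and $\Gamma_{k+1}$ has sign $(-1)^k$. We first reduce every
curve to a stabilised $\Lambda_k$, then find the relations among these, and
finally show that there are no others.

\begin{prop}\label{models}
Every curve in ${\cal L}_n(1,0,0)$ is a multiple stabilisation of some
$\Lambda_k$.
\end{prop}

\begin{proof}
The torus $\{y=0\}$ is ruled, and its divides are the $\Lambda_k$. By Lemmas
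\ref{chains}(1) and \ref{key}(2), every divide of every ruled torus is Legendrian
isotopic to one of them. Apply Lemma \ref{ruled}.
\end{proof}

\begin{prop}\label{relations}
If $k$ is even, $S_-(\Lambda_k)$ and $S_-(\Lambda_{k+1})$ are Legendrian
isotopic. If $k$ is odd, the same holds for $S_+$.
\end{prop}

\begin{proof}
On the convex torus $\{y=0\}$, the curves $\Lambda_k$ and $\Lambda_{k+1}$ lie on
either side of the dividing curve $\theta=(k+\frac12)\pi$, along which
$\alpha(\partial_x)=(-1)^k$. The curve $\theta=(k+\frac12)\pi+\sin2\pi x$ forms
two bigons with it. Removing one gives a curve equivalent to $\Lambda_k$, and
removing the other gives a curve equivalent to $\Lambda_{k+1}$. Apply Lemma
\ref{lifts}(2).
\end{proof}

Let $M=\R/\Z\times\R^2$, with coordinates $(x,y,\theta)$, be the covering of
$T^3$ associated with $c$. For $j\in\Z$ consider the transverse knot
\[
\tau_j=\{y=0,\ \theta=(j+\tfrac12)\pi\}\subset M,
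\]
oriented by $x$. It is positively transverse for even $j$ and negatively
transverse for odd $j$.

\begin{prop}\label{lutz}
If $\tau_i$ and $\tau_j$ are transversely isotopic in $M$, then $i=j$.
\end{prop}

\begin{proof}
Translation of $\theta$ by $\pi$ preserves the contact structure, so we may
assume $i=0$. Then $j$ is even. Suppose that $j\neq0$.

Put $\zeta=\frac\pi2-\theta$, so that $\alpha=\cos\zeta\,dx+\sin\zeta\,dy$, and
let $\sigma(\zeta)=\sin\zeta/\zeta$. Since $1+\sigma(\zeta)\cos\zeta>0$, the
formulae
\[
x=X-Y\sigma(\zeta)\sin\zeta,\qquad y=Y\bigl(1+\sigma(\zeta)\cos\zeta\bigr)
\]
define global coordinates $(X,Y,\zeta)$ on $M$. In them
$\tau_j=\{Y=0,\ \zeta=-j\pi\}$, and substitution shows that $\alpha$ is the member
$\varepsilon=0$ of the family
\[
\alpha_\varepsilon=\cos\rho\,dX+\sigma(\rho)\,(\zeta\,dY-Y\,d\zeta),
\qquad \rho=\sqrt{\zeta^2+\varepsilon^2Y^2}.
\]
This family is smooth in all its variables, because $\cos\rho$ and $\sigma(\rho)$
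are smooth functions of $\rho^2$.

For $\varepsilon>0$, write $(\zeta,\varepsilon Y)=(\rho\cos\varphi,\rho\sin\varphi)$.
Then
\[
\alpha_\varepsilon=\cos\rho\,dX+\varepsilon^{-1}\rho\sin\rho\,d\varphi
\]
is the contact form of a Lutz tube with core $\tau_0=\{\rho=0\}$. The argument
$\psi(\rho)$ of the vector $(\cos\rho,\,\varepsilon^{-1}\rho\sin\rho)$ has positive
derivative for $\rho>0$, since $\rho+\sin\rho\cos\rho>0$. So the universal cover of
$M\setminus\tau_0$ is an open subset of
$\bigl(\R^3,\ker(\cos\psi\,dX+\sin\psi\,d\varphi)\bigr)$. This is the standard
contact $\R^3$, so $M\setminus\tau_0$ is tight by Bennequin's theorem \cite{B}. On
the other hand, $\tau_j$ lies at $\rho=|j|\pi\geq2\pi$, so its complement contains
the overtwisted disc $\{X=0,\ \rho\leq\pi\}$.

By compactness, an isotopy from $\tau_0$ to $\tau_j$ which is transverse for
$\alpha_0$ is also transverse for $\alpha_\varepsilon$ when $\varepsilon>0$ is
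small. It then extends to a contact isotopy of $(M,\ker\alpha_\varepsilon)$
\cite[Section 2.6]{Ge}. This identifies a tight complement with an overtwisted
one, a contradiction.
\end{proof}

\begin{cor}\label{distinct}
Let $k\neq l$ in $\Z/2n$ and $m\geq1$. Then $\Lambda_k$ and $\Lambda_l$ are not
Legendrian isotopic. If $S_\pm^m(\Lambda_k)$ and $S_\pm^m(\Lambda_l)$ are
Legendrian isotopic, then $\Gamma_k$ and $\Gamma_l$ bound a region of sign $\mp$.
\end{cor}

\begin{proof}
Lift the isotopy to $M$. Up to translations in $y$, it joins the corresponding
stabilisations of $\{y=0,\ \theta=k\pi\}$ and $\{y=0,\ \theta=l\pi\}$, for some
integer representatives $k\neq l$. The transverse push-offs of the first of these
lines are $\tau_{k-1}$ and $\tau_k$, and those of the second are $\tau_{l-1}$ and
$\tau_l$.

Negative stabilisations preserve the positive push-off. In their case,
Proposition \ref{lutz} shows that $\{k-1,k\}$ and $\{l-1,l\}$ have the same even
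element $j$. So $\{k,l\}=\{j,j+1\}$, and $\Gamma_k$ and $\Gamma_l$ bound a positive
region. For positive stabilisations, the two sets have the same odd element and
the region is negative. Without stabilisations both conclusions hold, which
forces $k=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first two assertions follow from Theorem \ref{kanda}, Proposition
\ref{models} and Corollary \ref{distinct}.

The curve $S_+^{m_+}S_-^{m_-}(\Lambda_k)$ has $\tb=-m_+-m_-$ and $\rot=m_+-m_-$.
So the classical invariants determine $m_+$ and $m_-$, and it remains to see how
its class depends on $k$.

If $m_+$ and $m_-$ are both positive, that is, if $|\rot|<|\tb|$, then Proposition
\ref{relations} lets us replace $k$ by $k+1$ whatever its parity. All values of
$k$ then give the same class. If exactly one of $m_\pm$ is positive, then
$|\rot|=|\tb|>0$. By Proposition \ref{relations} and Corollary \ref{distinct},
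distinct $k$ and $l$ then give the same class exactly when condition 3 holds. If
$m_+=m_-=0$, distinct values of $k$ give distinct classes by Corollary
\ref{distinct}.
\end{proof}

\end{document}
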